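\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}

\title[Supercritically interacting diffusions]{Large deviations and their failure for supercritically interacting diffusions}
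\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study large deviations of mean-field diffusions on the torus whose interaction lies beyond the Krylov--R\"ockner class. For every square-integrable kernel with divergence bounded below, in any dimension, we prove the path-space upper bound with the relative entropy rate function, and the matching lower bound at laws with bounded marginals. The Laplace principle holds for all small functionals, and the full large deviation principle (LDP) holds for a generic kernel. It does not hold for every kernel. We construct a divergence-free kernel, smooth away from one point and in $L^q_t(L^p_z)$ whenever $d/p+2/q>1$, for which the particle system is well posed and exponentially chaotic, but satisfies no LDP with any rate function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider $N$ particles on the torus $\T^d=\R^d/\mathbb Z^d$, evolving on $[0,T]$ by
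\begin{equation}\label{eq:sde}
\left\{\quad\begin{aligned}
&dX^i_t=\frac1N\sum_{j\ne i}K(t,X^i_t-X^j_t)\,dt+dW^i_t,\\
&X^i_0\text{ i.i.d.\ with a bounded density }\rho_0,
\end{aligned}\right.
\end{equation}
where the $W^i$ are independent Brownian motions. The empirical measure $z^N=\frac1N\sum_i\delta_{X^i}$ is a random probability measure on $S=C([0,T];\T^d)$. For $\mu\in\cP(S)$ with time marginals $\mu_t$, let $\W^\mu$ be the law of the diffusion with drift $K(t,\cdot)*\mu_t$ and initial density $\rho_0$. For regular $K$, the measures $z^N$ satisfy a large deviation principle (LDP) at speed $N$ with rate function
\begin{equation}\label{eq:rate}
\cF(\mu)=R(\mu\|\W^\mu),
\end{equation}
where $R$ is relative entropy \cite{DG87,BDF12,Fis14}. Hoeksema, Holding, Maurelli and Tse \cite{HHMT} proved the LDP under an exponential moment condition on $K$. That condition holds, also for periodic kernels, in the Krylov--R\"ockner class
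\begin{equation}\label{eq:KR}
K\in L^q_t(L^p_z),\qquad p,q\in[2,\infty],\qquad \frac dp+\frac2q<1.
\end{equation}

Beyond this class, the results we know rely on the structure of a particular kernel. They concern logarithmic repulsion on the line \cite{Fon04}, planar vortices \cite{CG22}, and repulsive sub-Coulomb Riesz gases \cite{HC23}. In the last case the LDP is complete for the logarithmic potential, which is critical for the Brownian scaling, and the lower bound is partial for the supercritical potentials. Propagation of chaos is known much more widely, for instance for $W^{-1,\infty}$ kernels \cite{JW18} and for square-integrable kernels \cite{BDJ24}. The introduction of \cite{HHMT} singles out this gap. Among the systems that can be written as a change of measure from independent Brownian motions, many propagate chaos without being known to satisfy an LDP.

We determine how far the gap can be closed in the class
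\[
\cK_c=\bigl\{K\in L^2((0,T)\times\T^d;\R^d):\ \dv_zK\ge-c\bigr\},\qquad c\ge0 .
\]
For $K\in\cK_c$, Girsanov's formula defines both $\W^\mu$ and the law of \eqref{eq:sde}, see Lemma~\ref{lm:linear}. The class is supercritical in every dimension, since $d/p+2/q=d/2+1$ at $p=q=2$. Write $\|K\|$ for the $L^2$ norm on $(0,T)\times\T^d$, and let $\cB$ be the set of $\mu\in\cP(S)$ whose time marginals have densities bounded uniformly in time.

\begin{thm}\label{thm:main}
Let $d\ge1$ and $K\in\cK_c$, and define $\cF$ by \eqref{eq:rate}.
\begin{enumerate}[label=(\roman*)]
\item The function $\cF$ has compact sub-level sets and exactly one zero, the law of the McKean--Vlasov diffusion. For every closed $C\subset\cP(S)$,
\[
\limsup_{N\to\infty}\frac1N\log\PP(z^N\in C)\le-\inf_C\cF .
\]
In particular $z^N$ converges to this zero with exponentially small error probabilities.
\item For every open $O\subset\cP(S)$,
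\[
\liminf_{N\to\infty}\frac1N\log\PP(z^N\in O)\ge-\inf_{O\cap\cB}\cF .
\]
\item There is $\eps_0>0$, depending only on $\|K\|$ and $\|\rho_0\|_\infty e^{cT}$, such that
\[
\lim_{N\to\infty}\frac1N\log\E\bigl[e^{-NG(z^N)}\bigr]=-\min_{\cP(S)}(\cF+G)
\]
for every continuous $G$ that is $\eps_0$-Lipschitz in total variation.
\item Let $2\le p,q<\infty$. The kernels for which $z^N$ satisfies the full LDP with rate function $\cF$ contain a dense $G_\delta$ subset of $\cK_c\cap L^q_t(L^p_z)$, for the $L^q_t(L^p_z)$ norm.
\end{enumerate}
\end{thm}

For example, let $g$ be the periodic Riesz potential with singularity $|z|^{-s}$, where $0<s<d/2-1$. Parts (i)--(iii) apply to the repulsive kernel $-\nabla g$, and to the conservative kernel $J\nabla g$ for any antisymmetric matrix $J$.

One might expect the restriction to $\cB$ in (ii) to be technical. Our second theorem shows that it is not.

\begin{thm}\label{thm:counter}
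Let $d\ge2$, $\rho_0=1$ and $\eps\in(0,1)$. There is a kernel $K$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item It is odd and divergence-free in $z$, smooth away from the point $(t,z)=(T/2,0)$, and
\begin{equation}\label{eq:pointwise}
|K(t,z)|\le C_\alpha\bigl(|z|+|t-T/2|^{1/2}\bigr)^{-\alpha}\qquad\text{for every }\alpha>1 .
\end{equation}
In particular $K\in\cK_0$, and $K\in L^q_t(L^p_z)$ whenever $d/p+2/q>1$.
\item There are a bounded continuous linear functional $G$ of two time marginals, and sequences $N_k,N_k'\to\infty$, such that
\[
\PP\bigl(G(z^N)\ge\tfrac12\bigr)\ge e^{-\eps N}\ \text{ for }N=N_k,\qquad
\PP\bigl(G(z^N)>\tfrac14\bigr)\le e^{-N/\eps}\ \text{ for }N=N_k' .
\]
\end{enumerate}
Consequently $z^N$ satisfies no LDP at speed $N$, whatever the rate function.
\end{thm}

The system in Theorem~\ref{thm:counter} is pathwise well posed, and its law is equivalent to Wiener measure. By Theorem~\ref{thm:main} it propagates chaos exponentially fast, for every bounded initial density. So the gap described in \cite{HHMT} cannot be closed. Moreover, the threshold $1$ in \eqref{eq:KR} cannot be raised by any amount, even for incompressible interactions.

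Some cases remain outside this paper. The kernel of Theorem~\ref{thm:counter} depends on time, and we do not decide whether the LDP can fail for an autonomous kernel. We do not treat the critical line $d/p+2/q=1$. The planar vortex and Keller--Segel kernels are not in $\cK_c$.

\medskip

Let us describe the two proofs. In the supercritical range the exponential moments used in \cite{HHMT} can be infinite, so we do not approximate $K$ by regular kernels on the exponential scale. Instead we let a small random sample of the particles generate the whole force. Given the sample, the other particles are independent. By Jensen's inequality, the price of this replacement is a sampling variance, which carries a spare factor $1/N$. The variance is too large only for particles that interact very strongly with the others. The main estimate shows that such particles are superexponentially rare. It reveals the particles one collision at a time, and bounds their joint density in $L^1$ in the revealed variables and in $L^\infty$ in the hidden ones.

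The kernel of Theorem~\ref{thm:counter} is odd under reflection of time about $T/2$, so that the second half of the evolution tends to undo the first. It consists of a chain of shears at decreasing scales. A discrepancy between the two halves at one scale can be passed, at small cost, to a larger mass at the next scale. Brownian motion alone is too weak to start this cascade. At a sparse set of scales we add an oscillating field, which makes a single pair of particles disperse enough to start it. For much larger $N$ the oscillations average out and the cascade cannot start.

\medskip

\paragraph{\bf\em Organization of the paper.} Section~\ref{s:linear} collects facts on diffusions with square-integrable drift. Section~\ref{s:upper} proves Theorem~\ref{thm:main}, the key steps being Propositions~\ref{prop:rare} and~\ref{prop:moment}. Section~\ref{s:counter} proves Theorem~\ref{thm:counter}. Two estimates on oscillatory Brownian integrals are deferred to Appendix~\ref{s:app}.

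\section{Diffusions with square-integrable drift}\label{s:linear}

\subsection{Notations and preliminary results}

We give $\cP(S)$ the weak topology and set $\|\mu-\nu\|_\TV=\sup_E|\mu(E)-\nu(E)|$. We write $\W$ for Wiener measure on $S$ with initial density $\rho_0$, and $A=\|\rho_0\|_\infty e^{cT}$. For a finite measure $\nu$ on $S$, put $(K*\nu)(t,x)=\int K(t,x-y_t)\,d\nu(y)$. Then $\|K*\nu\|\le\|K\|\,|\nu|(S)$.

We use the following standard facts, see \cite{DZ}. First, the Donsker--Varadhan formula
\[
R(P\|Q)=\sup_{\phi\in C_b}\Bigl\{\E_P[\phi]-\log\E_Q[e^\phi]\Bigr\},
\]
and the resulting entropy inequality $\E_P[\phi]\le R(P\|Q)+\log\E_Q[e^\phi]$ for measurable $\phi$. Second, Pinsker's inequality $2\|P-Q\|_\TV^2\le R(P\|Q)$. Third, Sanov's theorem.

\begin{lm}\label{lm:linear}
Let $P^0$ be Wiener measure on $C([0,T];\T^m)$ with a bounded initial density $f_0$. Let $v\in L^2((0,T)\times\T^m;\R^m)$ satisfy $\dv v\ge-\kappa$, with $\kappa\ge0$. Then
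\[
P^v=\exp\Bigl(\int_0^Tv(t,X_t)\cdot dX_t-\frac12\int_0^T|v(t,X_t)|^2dt\Bigr)P^0
\]
is a probability measure, and its time marginals are bounded by $\|f_0\|_\infty e^{\kappa T}$. If $v'$ is a second such field, possibly with another $\kappa$, then every probability measure $P$ satisfies
\begin{equation}\label{eq:triangle}
\sqrt{R(P\|P^{v'})}\le\sqrt{R(P\|P^v)}+\Bigl(\frac12\,\E_P\int_0^T|v-v'|^2(t,X_t)\,dt\Bigr)^{1/2}.
\end{equation}
\end{lm}

\begin{proof}
Extend $v$ by zero in time and mollify. This gives smooth $v_n\to v$ in $L^2$ with $\dv v_n\ge-\kappa$. The maximum principle bounds the marginals of $P^{v_n}$ by $\|f_0\|_\infty e^{\kappa T}$. Hence
\[
R(P^{v_n}\|P^0)\le\tfrac12\|f_0\|_\infty e^{\kappa T}\|v\|^2,
\]
and the densities $dP^{v_n}/dP^0$ are uniformly integrable. They converge in $P^0$-probability to the exponential in the statement, and therefore in $L^1(P^0)$. This proves the first claim.

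For \eqref{eq:triangle}, assume that the right-hand side is finite. Under $P^v$ the process $B=X-X_0-\int v\,dt$ is a Brownian motion. With $M=\int(v-v')\cdot dB$, we have $\log(dP^v/dP^{v'})=M_T+\frac12\langle M\rangle_T$. For $\lambda>0$, the variables $\exp(\pm\lambda M_T-\frac{\lambda^2}2\langle M\rangle_T)$ have $P^v$-expectation at most one. By the entropy inequality, $M_T$ is $P$-integrable and
\[
R(P\|P^{v'})\le\Bigl(1+\frac1\lambda\Bigr)R(P\|P^v)+\frac{1+\lambda}2\,\E_P\langle M\rangle_T .
\]
It remains to optimize in $\lambda$.
\end{proof}

By Girsanov's theorem, $P^v$ is a weak solution of $dX=v\,dt+dW$. It is the only one for which $\int_0^T|v(t,X_t)|^2dt<\infty$ almost surely \cite[Theorem 7.7]{LS01}. As in \cite{HHMT}, solutions are always understood in this sense.

Taking $v=K*\nu$ defines $\W^\nu$ for every finite nonnegative measure $\nu$. Its marginals are bounded by $A$ when $\nu\in\cP(S)$. Taking $m=dN$ and $\kappa=cN$ defines the law $Q^N_K\in\cP(S^N)$ of \eqref{eq:sde}. By \eqref{eq:triangle} with $P=P^v$ and Pinsker's inequality,
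\begin{equation}\label{eq:TVN}
\|Q^N_K-Q^N_{K'}\|_\TV\le(NA^N)^{1/2}\|K-K'\|\qquad\text{for }K,K'\in\cK_c .
\end{equation}

For a bounded Borel function $\phi$ on $S$, set
\[
\Lambda_\phi(\nu)=\log\int_Se^\phi\,d\W^\nu .
\]

\begin{lm}\label{lm:cont}
The map $(K,\nu)\mapsto\W^\nu$ is continuous from $\cK_c\times\cP(S)$ to $\cP(S)$ with the total variation distance. Its values form a tight family when $\|K\|$ stays bounded. If $\nu\in\cP(S)$ and $\nu'$ is a finite nonnegative measure, then
\begin{equation}\label{eq:Lambda}
|\Lambda_\phi(\nu)-\Lambda_\phi(\nu')|\le C_\phi\|K*(\nu-\nu')\|,\qquad C_\phi=\sqrt A\,e^{2\|\phi\|_\infty}.
\end{equation}
\end{lm}

\begin{proof}
For $v=K*\nu$, inequality \eqref{eq:triangle} gives $R(P^v\|P^{v'})\le\frac A2\|v-v'\|^2$. With $v'=0$ this yields tightness. With Pinsker's inequality it yields \eqref{eq:Lambda}. It also reduces continuity to that of $(K,\nu)\mapsto K*\nu\in L^2$. For continuous $K$, continuity in $\nu$ follows by dominated convergence. The general case follows from $\|K*\nu\|\le\|K\|$.
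\end{proof}

\section{Large deviations for square-integrable kernels}\label{s:upper}

\subsection{Notations and a sampling identity}

In this subsection and the next, $K\in\cK_c$ is smooth. The estimates will depend on $K$ only through $\|K\|$ and $c$. Let $X=(X^1,\dots,X^N)$ have law $\W^{\otimes N}$. For bounded predictable weights $w=(w_i(t))_i$, define
\[
b^w_j(t)=\frac1N\sum_{i\ne j}w_i(t)K(t,X^j_t-X^i_t),\qquad
Z_w=\exp\sum_j\Bigl(\int_0^Tb_j^w\cdot dX^j_t-\frac12\int_0^T|b^w_j|^2dt\Bigr).
\]
The weights $w_i\equiv1$ give $Z=dQ^N_K/d\W^{\otimes N}$. The influence of particle $i$ on the others is measured by
\[
Y_i(t)=\frac1N\sum_{j\ne i}\int_0^t|K(s,X^j_s-X^i_s)|^2ds,\qquad Y_i=Y_i(T).
\]

Suppose that $w_i(t)=1+\eta_i1_{\{t\le\sigma_i\}}$, where the $\sigma_i\le T$ are stopping times. Suppose that the $\eta_i$ are bounded, centred, mutually independent, and independent of $(X,\sigma)$. Then $\log Z_w$ is a polynomial of degree two in $\eta$. Averaging over $\eta$ alone gives the pathwise identity
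\begin{equation}\label{eq:sampling}
\E_\eta[\log Z_w]=\log Z-\frac1{2N}\sum_i\Var(\eta_i)\,Y_i(\sigma_i).
\end{equation}

\subsection{Strongly interacting particles are rare}

The next estimate involves a bounded function of each $Y_i$, so it allows a few of them to be arbitrarily large.

\begin{prop}\label{prop:rare}
Let $A_1=\|\rho_0\|_\infty e^{2cT}$. For all $\lambda\ge0$ and $L>0$,
\[
\E_{Q^N_K}\Bigl[\exp\Bigl(\lambda\sum_{i=1}^N\bigl(1-e^{-Y_i/L}\bigr)\Bigr)\Bigr]
\le A_1^N\exp\Bigl(\frac L2+\frac{e^{4\lambda}\|K\|^2N}L\Bigr).
\]
\end{prop}

\begin{proof}
\emph{Step 1: releasing particles.} Using Poisson random measures independent of $X$, we construct an increasing family of sets $\Gamma_t\subset\{1,\dots,N\}$ with $\Gamma_0=\emptyset$. For each ordered pair $(i,j)$ with $i\notin\Gamma_t$ and $j\ne i$, the set jumps to $\Gamma_t\cup\{i,j\}$ at rate
\[
q_{ij}(t,X_t)=\frac{|K(t,X^j_t-X^i_t)|^2}{LN}.
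\]
Let $\sigma_i$ be the time at which $i$ enters $\Gamma$, or $T$ if it never does. The index $i$ enters at rate at least $\sum_jq_{ij}=\dot Y_i/L$. The compensator of the number of jumps is $\sum_iY_i(\sigma_i)/L$, and there are at most $N$ jumps. Therefore
\begin{equation}\label{eq:clock}
\E\bigl[\,|\Gamma_T|\bigm|X\bigr]\ge\sum_i\bigl(1-e^{-Y_i/L}\bigr),\qquad
\E\Bigl[\sum_iY_i(\sigma_i)\Bigm|X\Bigr]\le LN .
\end{equation}

Let the $\eta_i$ be independent symmetric signs, and put $I=\{i:\eta_i=1\}$. Thus $w_i=1$ once $i$ has entered $\Gamma$. Before that time, $w_i=2$ for $i\in I$ and $w_i=0$ otherwise. Apply Jensen's inequality in $\eta$ with \eqref{eq:sampling}, and then in the Poisson measures with \eqref{eq:clock}. We obtain
\[
\E\bigl[Z_w\,e^{2\lambda|\Gamma_T\setminus I|}\bigm|X\bigr]\ge Z\exp\Bigl(\lambda\sum_i\bigl(1-e^{-Y_i/L}\bigr)-\frac L2\Bigr).
\]
It therefore suffices to prove, for each fixed set $I$, that
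\begin{equation}\label{eq:goal}
\E\bigl[Z_w\,e^{2\lambda|\Gamma_T\setminus I|}\bigr]\le A_1^N\exp\bigl(e^{4\lambda}\|K\|^2N/L\bigr).
\end{equation}

\emph{Step 2: the forward equation.} Under the measure with density $Z_w$, the pair $(X_t,\Gamma_t)$ is a Markov process. Its jump rates are unchanged, and its drift $b^w$ is a smooth function $b^\Gamma(t,x)$ in each state $\Gamma$. The densities $f_\Gamma(t,x)$ of its law solve
\begin{equation}\label{eq:forward}
\partial_tf_\Gamma=\frac12\Delta f_\Gamma-\dv(b^\Gamma f_\Gamma)-\sum_{i\notin\Gamma,\ j\ne i}q_{ij}f_\Gamma+\sum_{(\Gamma',i,j)\to\Gamma}q_{ij}f_{\Gamma'} .
\end{equation}
The last sum runs over the jumps that lead to $\Gamma$.

Call the indices in $V(\Gamma)=I\cup\Gamma$ \emph{visible}. The other particles have weight zero. Hence $b^\Gamma_j$ depends only on $x_V$ when $j\in V=V(\Gamma)$, and $\dv_{x_j}b^\Gamma_j\ge-2c$ when $j\notin V$. Call a jump $(i,j)$ out of $\Gamma$ \emph{internal} if $i,j\in V(\Gamma)$, and \emph{revealing} otherwise.

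\emph{Step 3: a supersolution in the visible variables.} Define nonnegative functions $\bar f_\Gamma(t,x_V)$ by
\[
\partial_t\bar f_\Gamma=\frac12\Delta_{x_V}\bar f_\Gamma-\dv_{x_V}(b^\Gamma_V\bar f_\Gamma)+2cN\bar f_\Gamma-\sum_{(i,j)\text{ internal}}q_{ij}\bar f_\Gamma+\sum_{(\Gamma',i,j)\to\Gamma}q_{ij}\bar f_{\Gamma'} .
\]
The initial data are $\bar f_\emptyset=\|\rho_0\|_\infty^N$, and $\bar f_\Gamma=0$ for $\Gamma\neq\emptyset$. The source term depends only on $x_V$, because $i,j\in\Gamma$ and $V(\Gamma')\subset V(\Gamma)$. Viewed as functions of all $N$ variables, the $\bar f_\Gamma$ form a supersolution of \eqref{eq:forward}. The maximum principle and induction on $|\Gamma|$ give $f_\Gamma\le\bar f_\Gamma$. Since the torus has unit volume, the left-hand side of \eqref{eq:goal} is at most $\mathsf m(T)$, where
\[
\mathsf m(t)=\sum_\Gamma e^{2\lambda|\Gamma\setminus I|}\int\bar f_\Gamma(t,x_V)\,dx_V .
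\]

An internal jump changes neither $V$ nor $\Gamma\setminus I=V\setminus I$. Its gain and loss terms therefore cancel in $\mathsf m'$. A revealing jump multiplies the weight $e^{2\lambda|\Gamma\setminus I|}$ by at most $e^{4\lambda}$. For such a jump, at least one of $x_i,x_j$ is not an argument of $\bar f_{\Gamma'}$. Integrating this variable first,
\[
\int q_{ij}\bar f_{\Gamma'}\,dx_{V(\Gamma)}=\frac{\|K(t)\|_{L^2(\T^d)}^2}{LN}\int\bar f_{\Gamma'}\,dx_{V(\Gamma')} .
\]
There are at most $N^2$ jumps out of each state, so
\[
\mathsf m'(t)\le\Bigl(2cN+\frac{e^{4\lambda}N}L\|K(t)\|^2_{L^2(\T^d)}\Bigr)\mathsf m(t).
\]
Since $\mathsf m(0)=\|\rho_0\|_\infty^N$, this proves \eqref{eq:goal}.
\end{proof}

\subsection{The main exponential estimate}

\begin{prop}\label{prop:moment}
Let $K\in\cK_c$, and let $\phi$ be a bounded Borel function on $S$. Then
\[
\limsup_{N\to\infty}\frac1N\log\E_{Q^N_K}\Bigl[\exp\bigl(N\langle\phi,z^N\rangle-N\Lambda_\phi(z^N)\bigr)\Bigr]\le0 .
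\]
\end{prop}

\begin{proof}
Write $\Phi$ for the exponent, so that $|\Phi|\le2N\|\phi\|_\infty$. Fix $\eps\in(0,\frac12)$. We first assume that $K$ is smooth.

Let $B\subset\{1,\dots,N\}$ satisfy $|B|\le\eps N$, and consider the event
\[
E_B=\{Y_i\le\sqrt N\text{ for all }i\notin B\}.
\]
Choose independent weights that are constant in time. Put $w_i=1$ for $i\in B$. For $i\notin B$, put $w_i=1/\eps$ with probability $\eps$, and $w_i=0$ otherwise. Define
\[
V=\{i:w_i\ne0\},\qquad\nu_w=\frac1N\sum_iw_i\delta_{X^i},\qquad\Phi_w=\sum_{j\notin V}\bigl(\phi(X^j)-\Lambda_\phi(\nu_w)\bigr).
\]
Fix $w$. Under $Z_w\W^{\otimes N}$, the particles in $V$ evolve autonomously. Given their paths, the other particles are independent with law $\W^{\nu_w}$. Therefore
\begin{equation}\label{eq:one}
\int Z_w\,e^{\Phi_w}\,d\W^{\otimes N}=1 .
\end{equation}

By \eqref{eq:Lambda}, we have $\Phi-\Phi_w\le2\|\phi\|_\infty|V|+NC_\phi\|K*(\nu_w-z^N)\|$. The weights are independent with mean one and variance at most $1/\eps$. Hence, for every configuration of paths,
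\[
\E_w|V|\le2\eps N,\qquad\E_w\|K*(\nu_w-z^N)\|^2\le\frac{\|K\|^2}{\eps N}.
\]
Jensen's inequality and \eqref{eq:sampling} now show that, on $E_B$,
\[
\log\E_w\bigl[Z_we^{\Phi_w}\bigr]\ge\log Z+\Phi-4\eps\|\phi\|_\infty N-\Bigl(\frac1{2\eps}+\frac{C_\phi\|K\|}{\sqrt\eps}\Bigr)\sqrt N .
\]
Together with \eqref{eq:one}, this gives
\[
\E_{Q^N_K}\bigl[e^\Phi1_{E_B}\bigr]\le\exp\bigl(4\eps\|\phi\|_\infty N+O(\sqrt N)\bigr).
\]
The number of sets $B$ is at most $e^{NH(\eps)}$, where $H(\eps)=-\eps\log\eps-(1-\eps)\log(1-\eps)$.

Outside $\bigcup_BE_B$, more than $\eps N$ of the $Y_i$ exceed $\sqrt N$. By Proposition~\ref{prop:rare} with $L=\sqrt N$, this event has probability at most $A_1^N\exp(-\lambda\eps N/2+O(\sqrt N))$. Choose $\lambda$ such that $\lambda\eps/2\ge\log A_1+2\|\phi\|_\infty$. Altogether,
\begin{equation}\label{eq:final}
\E_{Q^N_K}[e^\Phi]\le2\exp\Bigl(\bigl(4\eps\|\phi\|_\infty+H(\eps)\bigr)N+C\sqrt N\Bigr).
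\end{equation}
Here $C$ depends only on $\eps,\|\phi\|_\infty,\|\rho_0\|_\infty,c,T$ and an upper bound for $\|K\|$.

For general $K\in\cK_c$, apply \eqref{eq:final} to its mollifications and pass to the limit at fixed $N$, using \eqref{eq:TVN} and Lemma~\ref{lm:cont}. Finally let $N\to\infty$, and then $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of (i)]
The Donsker--Varadhan formula reads
\[
\cF(\mu)=\sup_{\phi\in C_b(S)}\bigl\{\langle\phi,\mu\rangle-\Lambda_\phi(\mu)\bigr\}.
\]
Each function in braces is continuous in $\mu$ by Lemma~\ref{lm:cont}, so $\cF$ is lower semi-continuous. If $a<\cF(\mu)$, one of these functions exceeds $a$ on a neighbourhood $U$ of $\mu$. Proposition~\ref{prop:moment} and Markov's inequality then give $\limsup\frac1N\log\PP(z^N\in U)\le-a$. A finite covering yields the upper bound for compact sets.

Given $\lambda>0$, Lemma~\ref{lm:cont} provides a compact $D\subset S$ such that $\W^\nu(D^c)\le e^{-\lambda}$ for all $\nu\in\cP(S)$. For $\phi=\lambda1_{D^c}$ we have $\Lambda_\phi\le\log2$. The entropy inequality and Proposition~\ref{prop:moment} give
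\begin{equation}\label{eq:tight}
\mu(D^c)\le\frac{\cF(\mu)+\log2}\lambda,\qquad
\limsup_{N\to\infty}\frac1N\log\PP\bigl(z^N(D^c)>\delta\bigr)\le\log2-\lambda\delta .
\end{equation}
The first bound shows that the sub-level sets of $\cF$ are compact. By the second, for all integers $M,l\ge1$ there is a compact $D_l$ with $\PP(z^N(D_l^c)>1/l)\le e^{-lMN}$ for large $N$. After enlarging $D_l$, this holds for all $N$. The set $\bigcap_l\{\nu:\nu(D_l^c)\le1/l\}$ is compact, and $z^N$ lies outside it with probability at most $2e^{-MN}$. This is exponential tightness, and the upper bound extends to closed sets.

Applied to the whole space, the upper bound shows that $\cF$ has a zero. Let $\mu=\W^\mu$ and $\nu=\W^\nu$ be two zeros. Let $\mathsf h(t)$ be the relative entropy of their restrictions to $[0,t]$, which is finite. By \eqref{eq:triangle} on $[0,t]$ and Pinsker's inequality,
\[
\mathsf h(t)\le\frac A2\int_0^t\|K(s)\|_{L^2(\T^d)}^2\|\mu_s-\nu_s\|_{L^1}^2\,ds\le A\int_0^t\|K(s)\|_{L^2(\T^d)}^2\,\mathsf h(s)\,ds .
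\]
Gr\"onwall's lemma gives $\mu=\nu$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $\mu\in O$ have marginals bounded by $M$, and assume $\cF(\mu)<\infty$. Under $\mu^{\otimes N}$, conditioning on $X^i$ gives
\[
\sum_i\E\int_0^T\Bigl|(K*\mu)(t,X^i_t)-\frac1N\sum_{j\ne i}K(t,X^i_t-X^j_t)\Bigr|^2dt
\le\int_0^T\!\!\iint|K(t,x-y)|^2d\mu_t\,d\mu_t\,dt\le M\|K\|^2 .
\]
Apply \eqref{eq:triangle} on $\T^{dN}$, with $P=\mu^{\otimes N}$, $P^v=(\W^\mu)^{\otimes N}$ and $P^{v'}=Q^N_K$. We get
\[
R(\mu^{\otimes N}\|Q^N_K)\le\bigl(\sqrt{N\cF(\mu)}+\sqrt M\,\|K\|\bigr)^2 .
\]
The event $E=\{z^N\in O\}$ has $\mu^{\otimes N}(E)\to1$. The claim follows from the standard bound
\[
\log Q^N_K(E)\ge-\frac{R(\mu^{\otimes N}\|Q^N_K)+\log2}{\mu^{\otimes N}(E)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of (iii)]
By (i), (ii) and the two halves of Varadhan's lemma \cite[Lemmas 4.3.4 and 4.3.6]{DZ}, it suffices to show that a minimizer $\mu$ of $\cF+G$ belongs to $\cB$. Take $\eps_0\le1$. Comparison with the zero of $\cF$ gives $\cF(\mu)\le\eps_0$.

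Put $\varrho=d\mu/d\W^\mu$ and $\delta=\mu(\varrho>e^4)$. Since $\cF(\mu)=\int(\varrho\log\varrho-\varrho+1)\,d\W^\mu$, we have $3\delta\le\cF(\mu)$. The conditioned measure $\nu=\mu(\,\cdot\,|\,\varrho\le e^4)$ satisfies $\|\nu-\mu\|_\TV=\delta$, and its marginals are bounded by $2e^4A$. Moreover,
\[
R(\nu\|\W^\mu)\le\frac{\cF(\mu)-4\delta}{1-\delta}-\log(1-\delta)\le\cF(\mu)-\delta .
\]
We have $\|K*(\nu-\mu)\|\le2\delta\|K\|$. With $C=2e^2\sqrt A\,\|K\|$, inequality \eqref{eq:triangle} therefore gives $\cF(\nu)\le(\sqrt{\cF(\mu)-\delta}+C\delta)^2$. Consequently
\[
(\cF+G)(\nu)\le(\cF+G)(\mu)-\delta\bigl(1-2C\sqrt{\eps_0}-C^2\eps_0-\eps_0\bigr).
\]
For small $\eps_0$, minimality forces $\delta=0$. Hence $\mu=\nu\in\cB$.
\end{proof}

\begin{proof}[Proof of (iv)]
The space $\cK_c\cap L^q_t(L^p_z)$ is complete and embeds continuously in $L^2$. By mollification, bounded kernels are dense in it. We show the dependence on $K$ by a subscript. For $G\in C_b(\cP(S))$, put
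\[
I_G(K)=\min_{\cP(S)}(\cF_K+G),\qquad J_G(K)=\inf_{\cB}(\cF_K+G)\ \ge I_G(K).
\]

For $\mu\in\cB$, the map $K\mapsto\cF_K(\mu)\in[0,\infty]$ is continuous by \eqref{eq:triangle}. Thus $J_G$ is upper semi-continuous. The function $I_G$ is lower semi-continuous. Indeed, along $K_n\to K$ the minimizers are tight by the first bound in \eqref{eq:tight}, in which $D$ can be chosen independently of $n$. We then pass to the limit using Lemma~\ref{lm:cont} and the joint lower semi-continuity of $R$.

If $K$ is bounded, then $I_G(K)=J_G(K)$. To see this, let $\cF_K(\mu)<\infty$ and put $\nu_M=\mu(\,\cdot\,|\,d\mu/d\W^\mu\le M)\in\cB$. As $M\to\infty$, we have $\nu_M\to\mu$ in total variation and $R(\nu_M\|\W^\mu)\to\cF_K(\mu)$. Also $K*(\nu_M-\mu)\to0$ uniformly. Hence $\limsup\cF_K(\nu_M)\le\cF_K(\mu)$ by \eqref{eq:triangle}.

It follows that $\{J_G-I_G<1/l\}$ is open and dense for each integer $l\ge1$. Let $\mathsf d$ be a bounded metric for $\cP(S)$, and let $(\pi_j)$ be a dense sequence. By Baire's theorem, there is a dense $G_\delta$ set of kernels on which $I_G=J_G$ for all the functions $G=n\,\mathsf d(\cdot,\pi_j)$, $n,j\in\mathbb N$.

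Fix such a kernel, a measure $\mu$ with $\cF(\mu)<\infty$, and $\eta>0$. Choose $n$ with $n\eta>\cF(\mu)+2\eta$, and then $j$ with $n\,\mathsf d(\mu,\pi_j)<\eta$. There is $\nu\in\cB$ such that $\cF(\nu)+n\,\mathsf d(\nu,\pi_j)<\cF(\mu)+2\eta$. In particular $\mathsf d(\nu,\mu)<2\eta$. Thus $\inf_{O\cap\cB}\cF=\inf_O\cF$ for every open $O$, and (i) and (ii) give the LDP.
\end{proof}

\paragraph{\bf\em Background}
Removing the forces exerted by some particles through a change of measure is the idea of the partial Girsanov transforms in \cite{JTT18,Tom23}. There it is applied to a fixed number of particles and to subcritical kernels. Replacing an average by a random sample is Maurey's empirical method \cite{Pis81}, and it also underlies the random batch method \cite{JLL20}. The release mechanism of Proposition~\ref{prop:rare} is what allows us to combine these ideas on the exponential scale. The category argument in (iv) follows the pattern of Orlicz's theorem on generic uniqueness for differential equations \cite{Orl32}. For repulsive Riesz kernels, an upper bound and a restricted lower bound for the flow of time marginals were obtained by a different method in \cite{HC23}. That result covers all $0\le s<d-2$, which is a larger range of exponents than ours.

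\section{A chaotic system without a large deviation principle}\label{s:counter}

\subsection{Notations and construction of the kernel}

Let $d\ge2$, $\rho_0=1$ and $t_*=T/2$. The construction depends on a large integer $n_0$, and on a set $\cN=\{n_1<n_2<\cdots\}$ of even integers larger than $n_0$. The set $\cN$ is chosen in Section~\ref{ss:proof}. Constants $C$ depend only on $d$ and on the profiles $\chi,\zeta,\theta$ fixed below. We write $x\ll y$ if $y/x\to\infty$ as $n_0\to\infty$, uniformly over the levels involved.

The scales at level $n$ are
\begin{gather*}
m_n=2^{-n^2},\qquad h_n=2^{n^4},\qquad r_n=2^{-n^6},\qquad \tau_n=(r_n/h_n)^2,\\
L_n=\frac{4r_{n-1}}{m_n},\qquad \ell_n=\frac{r_n}{h_n^2},\qquad a_n=\frac{r_nh_n}{m_n},\qquad D_n=r_nh_n^4 .
\end{gather*}
They satisfy $\tau_{n+1}\ll\tau_n$ and
\begin{equation}\label{eq:scales}
r_n\ll L_{n+1}\ll a_n\ll D_n\ll r_{n-1}\ll L_n .
\end{equation}
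Let $u_n=e_1$ for odd $n$, and $u_n=e_2$ for even $n$. Write $\nabla^\perp\psi=(\partial_2\psi,-\partial_1\psi,0,\dots,0)$. The fields below have small compact support in $\R^d$, and we extend them periodically.

\medskip

\emph{Shears.} Write $y=(y_1,y')\in\R^d$. Fix a smooth $\chi$, supported in $\{1<y_1<5,\ |y'|<2\}$ and equal to one near $\{2\le y_1\le4,\ |y'|\le1\}$. Put $k=\nabla^\perp\bigl(y_2\chi(y)-y_2\chi(-y)\bigr)$. Let $M_n$ be the linear map with $M_ne_1=L_nu_n$, $M_ne_2=r_nu_{n+1}$, and $M_ne_j=r_ne_j$ for $j\ge3$. Define
\[
k_n(z)=M_nk(M_n^{-1}z).
\]
This field is odd and divergence-free. Decompose $z=z^\parallel u_n+z^\perp$ with $z^\perp$ orthogonal to $u_n$. Then
\begin{equation}\label{eq:shear}
\begin{aligned}
&k_n(z)=0&&\text{unless }L_n<|z^\parallel|<5L_n\text{ and }|z^\perp|<2r_n,\\
&k_n(z)=L_nu_n&&\text{if }2L_n\le z^\parallel\le4L_n\text{ and }|z^\perp|\le r_n,\\
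&|k_n|\le CL_n,\quad|k_n^\perp|\le Cr_n&&\text{everywhere}.
\end{aligned}
\end{equation}

\emph{Oscillating fields.} Fix a smooth even $\zeta$, supported in $\{1<|y|<5\}$ and equal to one near $\{2\le|y|\le4\}$. Define
\begin{equation}\label{eq:osc}
o_n(z)=-\frac{a_n\ell_n}{2\pi}\nabla^\perp\Bigl(\cos\frac{2\pi z_2}{\ell_n}\ \zeta\Bigl(\frac z{D_n}\Bigr)\Bigr)
=a_n\sin\frac{2\pi z_2}{\ell_n}\ \zeta\Bigl(\frac z{D_n}\Bigr)e_1+O\Bigl(\frac{a_n\ell_n}{D_n}\Bigr).
\end{equation}
This field is also odd and divergence-free. It vanishes unless $D_n<|z|<5D_n$, and the error term vanishes for $2D_n\le|z|\le4D_n$. Note that $1/\ell_n$ is an integer.

\medskip

\emph{The kernel.} Fix a smooth probability density $\theta$ with compact support in $(0,1)$. Put
\[
\kappa(s,z)=\sum_{n\ge n_0}\frac1{\tau_n}\theta\Bigl(\frac s{\tau_n}-2\Bigr)k_n(z)+\sum_{n\in\cN}\frac1{\tau_n}\theta\Bigl(\frac s{\tau_n}-1\Bigr)o_n(z),
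\]
and
\[
K(t,z)=\operatorname{sign}(t-t_*)\,\kappa(|t-t_*|,z).
\]
Thus $o_n$ acts for $s\in[\tau_n,2\tau_n]$, if $n\in\cN$, and $k_n$ acts for $s\in[2\tau_n,3\tau_n]$. Let $K^{(\bar n)}$ be the smooth kernel obtained by keeping only the levels $n\le\bar n$.

\begin{proof}[Proof of Theorem~\ref{thm:counter}(i)]
The terms of level $n$ are supported in $\{|z|+|t-t_*|^{1/2}\le7L_n\}$, which gives smoothness away from $(t_*,0)$. They are bounded by $CL_n/\tau_n$. As $n\to\infty$, we have $r_n=L_n^{1+o(1)}$ and $\tau_n=L_n^{2+o(1)}$, so $L_n/\tau_n=L_n^{-1+o(1)}$. This gives \eqref{eq:pointwise}. The $L^q_t(L^p_z)$ norm of level $n$ is at most $L_n^{d/p+2/q-1+o(1)}$, which is summable when $d/p+2/q>1$. In particular $\|K-K^{(\bar n)}\|\to0$, uniformly in the choice of $\cN$.
\end{proof}

\begin{remark}
The system \eqref{eq:sde} with this kernel is pathwise well posed. The kernel is smooth on $[0,t_*)$ and $\int_0^T\sup_z|K|\,dt<\infty$, so the solution is unique and continuous up to $t_*$. At that time its law has a density, so the particles are almost surely distinct. They therefore do not interact for a short time afterwards, and from then on $K$ is smooth again.
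\end{remark}

\emph{Two branches.} For the kernel $K^{(\bar n)}$, the drift of the $N$-particle system is smooth and divergence-free. The uniform law is therefore preserved, and time reversal changes the sign of the drift \cite{HP86}. Set $X_i^\pm(s)=X^i_{t_*\pm s}$. By the Markov property at $t_*$ and the oddness of $K$ about $t_*$, both branches solve the same equation,
\begin{equation}\label{eq:branches}
dX_i^\pm=\frac1N\sum_{j\ne i}\kappa^{(\bar n)}(s,X_i^\pm-X_j^\pm)\,ds+dB_i^\pm,\qquad X_i^\pm(0)=x_i .
\end{equation}
Here the $x_i$ are uniform, the $B_i^\pm$ are Brownian motions, and all of them are independent. We lift the paths to $\R^d$, with the same starting point for both branches.

\emph{The observable.} Put $r=r_{n_0-1}$, $m=m_{n_0-1}$ and $s_0=3\tau_{n_0}$. Let $g(x)=(r-|x-4ru_{n_0}|)_+$, which is $1$-Lipschitz, and define
\[
G(\mu)=\frac{\langle g,\mu_{t_*+s_0}\rangle-\langle g,\mu_{t_*-s_0}\rangle}{rm}.
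\]

\subsection{The branches stay close when the oscillations average out}

We introduce
\[
\Delta(s)=\frac1N\sum_i|X_i^+(s)-X_i^-(s)|,\qquad
\beta_n=\frac1N\sum_i\sum_\pm\sup_{s\le3\tau_n}|B_i^\pm(s)| .
\]
For $n\in\cN$, let $B^\pm_{i,2}$ denote the second coordinate of $B_i^\pm$, and define $\xi_i^\pm\in L^2((0,1);\mathbb C)$ by
\[
\xi_i^\pm(u)=\sqrt{\theta(u)}\,\exp\Bigl(\frac{2\pi\mathrm i}{\ell_n}\bigl(B^\pm_{i,2}(\tau_n+\tau_nu)-B^\pm_{i,2}(\tau_n)\bigr)\Bigr).
\]
Let $\gamma_n^\pm$ be the operator norm of the matrix $\frac1N(\langle\xi_i^\pm,\xi_j^\pm\rangle)_{i,j}$. Since $\sqrt{\tau_n}/\ell_n=h_n$, Lemma~\ref{lm:app}(a) applies to it with $h=h_n$. Let $C_0$ be the constant in that lemma.

\begin{prop}\label{prop:rigid}
Let $n_0$ be large, and consider \eqref{eq:branches} with any $N$ and $\bar n$. Suppose that
\begin{equation}\label{eq:good}
\beta_n\le2n\sqrt{\tau_n}\quad\text{for }n_0\le n\le\bar n,\qquad
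\gamma_n^\pm\le\frac{C_0n}{h_n^2}\quad\text{for }n\in\cN,\ n\le\bar n .
\end{equation}
Then $|G(z^N)|\le\frac14$.
\end{prop}

\begin{proof}
\emph{Step 1: the shears.} On $[2\tau_n,3\tau_n]$, use the variables $M_n^{-1}X_i^\pm$. In these variables the interaction is $C$-Lipschitz, and its time profile has integral one. We have $\|M_n\|=L_n$ and $\|M_n^{-1}\|=1/r_n$. Gr\"onwall's lemma for the mean distance between the branches gives
\begin{equation}\label{eq:step1}
\Delta(3\tau_n)\le\frac{CL_n}{r_n}\bigl(\Delta(2\tau_n)+\beta_n\bigr).
\end{equation}

\emph{Step 2: the oscillating fields.} Let $n\in\cN$. Fix one branch and drop its sign. Put $\tilde x_i=X_i(\tau_n)$, and let $\delta_i$ be the integral of the drift of particle $i$ over $[\tau_n,2\tau_n]$. By \eqref{eq:osc}, during this interval the drift moves each particle by at most $Ca_n$, and moves its second coordinate by at most $Ca_n\ell_n/D_n$. We may therefore freeze the positions inside $\zeta$, and ignore the drift inside the sine. This gives
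\[
\delta_i=\frac{a_n}N\sum_j\zeta\Bigl(\frac{\tilde x_i-\tilde x_j}{D_n}\Bigr)\operatorname{Im}\Bigl(e^{2\pi\mathrm i(\tilde x_{i,2}-\tilde x_{j,2})/\ell_n}\langle\xi_i,\xi_j\rangle\Bigr)e_1+\delta_i',
\qquad\frac1N\sum_i|\delta_i'|\le\frac{Ca_n(a_n+\beta_n)}{D_n}.
\]
The term $j=i$ may be included because $\zeta(0)=0$.

The Fourier coefficients of the periodic function $\zeta(\cdot/D_n)$ have absolute sum at most $C$. For each Fourier mode, the $i$-th main term is bounded by a multiple of $|\frac1N\sum_j\langle\xi_i,\xi_j\rangle\omega_j|$, where the $\omega_j$ have modulus one and do not depend on $i$. The root mean square of these quantities over $i$ is at most $\gamma_n$. By \eqref{eq:good} and the choice of scales,
\begin{equation}\label{eq:step2}
\frac1N\sum_i|\delta_i|\le Ca_n\Bigl(\gamma_n+\frac{a_n+\beta_n}{D_n}\Bigr)\le\frac{Cn\,r_n}{m_nh_n}.
\end{equation}

\emph{Step 3: iteration.} Put $\Delta_n=\Delta(3\tau_n)/r_{n-1}$ for $n\le\bar n$, and $\Delta_{\bar n+1}=0$. On $[3\tau_{n+1},2\tau_n]$ the only possible drift is that of $o_n$, and there is no drift before time $\tau_{\bar n}$. Combine \eqref{eq:step1} and \eqref{eq:step2} with $\beta_n\le2nr_n/h_n$ and $L_n=4r_{n-1}/m_n$. We obtain
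\[
\Delta_n\le\frac C{m_n}\Bigl(\Delta_{n+1}+\frac n{m_nh_n}\Bigr).
\]
For large $n_0$ it follows that
\[
\Delta_{n_0}\le\sum_{n\ge n_0}\frac n{m_nh_n}\prod_{j=n_0}^n\frac C{m_j}\le\sum_{n\ge n_0}2^{n^3-n^4}\le\frac m4 .
\]
Since $g$ is $1$-Lipschitz, $|G(z^N)|\le\Delta(s_0)/(rm)=\Delta_{n_0}/m$.
\end{proof}

\subsection{A single pair can separate the branches}

\begin{prop}\label{prop:cheap}
Let $\eps>0$, and let $n_0$ be large enough, independently of $\cN$. Let $n\in\cN$ and $N=1/m_n$. For the kernel $K^{(\bar n)}$ with any $\bar n>n$,
\[
\PP\bigl(G(z^N)\ge\tfrac12\bigr)\ge e^{-\eps N}.
\]
\end{prop}

\begin{proof}
\emph{Step 1: the event.} Choose disjoint groups of particles $\cG_{n_0-1},\dots,\cG_{n+1}$. For $j\le n$, the group $\cG_j$ has $Nm_j$ particles. In particular $\cG_n=\{i_0\}$ is a single particle. The group $\cG_{n+1}=\{i_1\}$ is also a single particle. The groups have total mass at most $2m$ in the empirical measure. We call the remaining particles the background.

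Define points $y_j$ by $y_{n_0-1}=0$ and
\[
y_{j-1}=y_j+4r_ju_{j+1}+3L_ju_j\quad(n_0\le j\le n),\qquad y_n=y_{n+1}+3D_ne_1 .
\]
By \eqref{eq:scales},
\begin{equation}\label{eq:geometry}
2L_l\le|y_j-y_{l-1}|\le4L_l\qquad\text{for }n_0\le l\le n\text{ and }l\le j\le n+1 .
\end{equation}
Set $\iota^+=1$ and $\iota^-=0$. Let $E$ be the event on which the following three conditions hold.
\begin{enumerate}[label=(\alph*)]
\item We have $|x_i-y_j|\le r_{j+1}/100$ for $i\in\cG_j$, and $|x_i|\ge\sqrt{L_{n_0}}$ for $i$ in the background.
\item We have $\sup_{s\le3\tau_l}|B_i^\pm(s)|\le r_l/100$ for all $i$, both signs, and all $l\ge n_0$.
\item Let $U^\pm(s)$ be the second coordinate of $x_{i_0}-x_{i_1}+B^\pm_{i_0}(s)-B^\pm_{i_1}(s)$. Then, for both signs,
\[
\Bigl|\,h_n\int_0^1\theta(u)\sin\frac{2\pi U^\pm(\tau_n+\tau_nu)}{\ell_n}\,du-4\iota^\pm\Bigr|\le\frac1{10}.
\]
\end{enumerate}

Since $r_l=h_l\sqrt{\tau_l}$, each particle satisfies (b) with probability $1-o(1)$ as $n_0\to\infty$. Given the $x_i$, condition (c) has probability at least $c_0^2$, by Lemma~\ref{lm:app}(b). It involves only the Brownian motions of $i_0$ and $i_1$. By independence, and since $N=1/m_n$,
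\[
-\frac1N\log\PP(E)\le o(1)+C\sum_{j\ge n_0-1}m_j(j+2)^6 .
\]
This is at most $\eps$ for large $n_0$. It remains to show that $G(z^N)\ge\frac12$ on $E$. We work on $E$ from now on, in either branch.

\emph{Step 2: crude bounds.} Up to time $s_0$, every particle moves by at most $CL_{n_0}$, and the range of the interaction is at most $6L_{n_0}$. Hence the background never interacts with the groups, and it stays outside the support of $g$. A particle in a group thus feels a total mass of at most $2m\ll1$. By \eqref{eq:scales}, \eqref{eq:shear}, \eqref{eq:osc} and (b), such a particle satisfies, for all $l\ge n_0$,
\begin{equation}\label{eq:crude}
|X_i(s)-x_i|\le a_l\quad\text{for }s\le2\tau_l,\qquad|X_i(s)-x_i|\le\frac{L_l}{100}\quad\text{for }s\le3\tau_l .
\end{equation}
In addition, the component of $X_i$ orthogonal to $u_l$ changes by at most $3r_l/100$ during $[2\tau_l,3\tau_l]$.

\emph{Step 3: each group waits for its turn.} We claim that, for $n_0\le l\le n$,
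\begin{equation}\label{eq:wait}
|X_i(2\tau_l)-y_{l-1}|\le\frac{r_l}{10}\qquad\text{for }i\in\cG_{l-1}.
\end{equation}
Up to time $2\tau_{l+1}$, these particles move by at most $a_{l+1}\ll r_l$. On $[2\tau_{l+1},2\tau_l]$, only $k_{l+1}$ and possibly $o_l$ act. By \eqref{eq:geometry} and \eqref{eq:crude}, the other groups stay at distance at least $L_l$ from $\cG_{l-1}$, which is out of range. By \eqref{eq:crude}, distances within $\cG_{l-1}$ are less than $L_{l+1}$ while $k_{l+1}$ acts, and less than $D_l$ while $o_l$ acts. So $\cG_{l-1}$ feels no force on this interval, and \eqref{eq:wait} follows from (a) and (b).

\emph{Step 4: the cascade.} We prove by downward induction on $l=n,\dots,n_0$ that
\begin{align}
|X_i^\pm(2\tau_l)-y_l-4\iota^\pm r_lu_{l+1}|&\le r_l/2&&\text{for }i\in\cG_l,\label{eq:in}\\
|X_i^\pm(3\tau_l)-y_{l-1}-4\iota^\pm r_{l-1}u_l|&\le r_{l-1}/10&&\text{for }i\in\cG_{l-1}.\label{eq:out}
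\end{align}

We begin with \eqref{eq:in} for $l=n$. Up to time $2\tau_n$, the distance between $i_0$ and $i_1$ stays in $[2D_n,4D_n]$, and all other particles are at distance at least $L_n$ from them. The pair therefore feels no force before time $\tau_n$. On $[\tau_n,2\tau_n]$ it interacts only through the main term of \eqref{eq:osc}, which is parallel to $e_1=u_{n+1}$. The second coordinate of $X^\pm_{i_0}-X^\pm_{i_1}$ thus equals $U^\pm$. Since $a_n/N=r_nh_n$, conditions (a)--(c) give \eqref{eq:in}.

Next we show that \eqref{eq:in} implies \eqref{eq:out}. Let $i\in\cG_{l-1}$, $j\in\cG_l$ and $s\in[2\tau_l,3\tau_l]$. Decompose $z=X_i(s)-X_j(s)$ with respect to $u_l$. By \eqref{eq:crude}, we have $z^\parallel\in[2L_l,4L_l]$. By \eqref{eq:wait}, \eqref{eq:in} and Step 2, we have $|z^\perp|\le r_l$ in the branch $+$, and $|z^\perp|\ge3r_l$ in the branch $-$. By \eqref{eq:shear}, the group $\cG_l$ therefore displaces particle $i$ by exactly
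\[
\iota^\pm m_lL_lu_l=4\iota^\pm r_{l-1}u_l .
\]
The other groups contribute as follows.
\begin{itemize}
\item The group $\cG_{l-1}$ has diameter less than $L_l$, so it exerts no force on itself.
\item The groups $\cG_{l'}$ with $l'<l-1$ are at distance at least $L_{l-1}$ from particle $i$, which is out of range.
\item If $l<n$, the groups $\cG_{l'}$ with $l'>l$ have total mass at most $3m_{l+1}$. They displace particle $i$ by at most $Cm_{l+1}L_l\ll r_{l-1}$.
\item If $l=n$, the remaining particle $i_1$ is offset from particle $i$ by at least $2D_n\gg r_n$ in the direction $u_{n+1}$, so it exerts no force.
\end{itemize}
Together with \eqref{eq:wait} and (b), this proves \eqref{eq:out}.

Finally, let $l>n_0$. On $[3\tau_l,2\tau_{l-1}]$, only $o_{l-1}$ can act. The groups with index at least $l-1$ have total diameter at most $9L_l+2a_{l-1}<D_{l-1}$. The other groups are at distance at least $L_{l-1}>5D_{l-1}$ from them. So $\cG_{l-1}$ feels no force on this interval. By (b), estimate \eqref{eq:out} at level $l$ implies \eqref{eq:in} at level $l-1$.

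\emph{Step 5: conclusion.} Apply \eqref{eq:out} with $l=n_0$. At time $s_0$, we have $g\ge9r/10$ on $\cG_{n_0-1}$ in the branch $+$, and $g=0$ on $\cG_{n_0-1}$ in the branch $-$. All other particles are at distance at least $L_{n_0}\gg r$ from the origin. As $\cG_{n_0-1}$ has mass $m$, we get $G(z^N)\ge9/10$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}(ii)}\label{ss:proof}

Fix $n_0\ge2+1/\eps$, large enough for Propositions~\ref{prop:rigid} and~\ref{prop:cheap}. The variable $\beta_n/\sqrt{\tau_n}$ is an average of $N$ independent variables with a fixed law and finite exponential moments. After increasing $n_0$, we therefore have
\begin{equation}\label{eq:beta}
\PP\bigl(\beta_n>2n\sqrt{\tau_n}\bigr)\le(Ce^{-2n})^N\le e^{-nN}\qquad\text{for all }n\ge n_0\text{ and }N\ge1 .
\end{equation}

We choose $\cN$ recursively, starting from any even $n_1>n_0$. Suppose that $n_1<\dots<n_k$ are given, and put $N_k=1/m_{n_k}$. By Lemma~\ref{lm:app}(a), there is $N_k'>N_k$ such that
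\begin{equation}\label{eq:gamma}
\PP\bigl(\gamma_n^\pm>C_0n/h_n^2\bigr)\le e^{-nN}\qquad\text{for }N=N_k'\text{ and }n\in\{n_1,\dots,n_k\}.
\end{equation}
By \eqref{eq:TVN}, there is $\bar n_k>n_k$ such that
\begin{equation}\label{eq:trunc}
\|Q^N_K-Q^N_{K^{(\bar n_k)}}\|_\TV\le e^{-n_0N}\qquad\text{for }N=N_k',
\end{equation}
whatever the later elements of $\cN$ may be. Let $n_{k+1}$ be any even integer larger than $\bar n_k$.

For $N=N_k$, apply Proposition~\ref{prop:cheap} and let $\bar n\to\infty$, using \eqref{eq:TVN}. This gives $\PP(G(z^N)\ge\frac12)\ge e^{-\eps N}$. For $N=N_k'$, apply Proposition~\ref{prop:rigid} with $\bar n=\bar n_k$. By \eqref{eq:beta}--\eqref{eq:trunc},
\[
\PP\bigl(G(z^N)>\tfrac14\bigr)\le e^{-n_0N}+3\sum_{n\ge n_0}e^{-nN}\le7e^{-n_0N}\le e^{-N/\eps}.
\]

Suppose now that $z^N$ satisfies an LDP with some rate function $\mathcal I$. The upper bound along $N_k$ gives $\inf_{\{G\ge1/2\}}\mathcal I\le\eps$. The lower bound along $N_k'$ gives $\inf_{\{G>1/4\}}\mathcal I\ge1/\eps$. Since $\eps<1$, this is impossible. \qed

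\begin{remark}
For this kernel, Theorem~\ref{thm:main}(i) and (ii) give
\[
\inf_{\{G\ge1/2\}}\cF\le\eps,\qquad\inf_{\{G>1/4\}\cap\cB}\cF\ge1/\eps .
\]
So the rate function \eqref{eq:rate} has a Lavrentiev gap: some laws of finite cost cannot be approximated, together with their cost, by laws with bounded marginals.
\end{remark}

\paragraph{\bf\em Background}
Incompressible flows whose scales accumulate at a single time are a classical source of non-uniqueness for linear transport, see \cite{Dep03}. The action of $o_n$ on a pair of particles is a form of Taylor dispersion \cite{Tay53}. For other particle systems, Heydecker has shown that a predicted rate function can be wrong \cite{Hey23} and that pathological paths can occur \cite{Hey26}. For the Landau--Lifshitz--Navier--Stokes equations, the lower bound is tied to the energy equality \cite{GHW23}. In the present example the exponential rates have no limit at all.

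\appendix

\section{Oscillatory Brownian integrals}\label{s:app}

Let $W$ be a real Brownian motion on $[0,1]$ started at zero, and let $\theta$ be as in Section~\ref{s:counter}.

\begin{lm}\label{lm:app}
There are constants $C_0,c_0,h_0>0$, depending only on $\theta$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Let $h\ge1$, and let $\xi_1,\xi_2,\dots$ be independent copies of $\xi=\sqrt\theta\,e^{2\pi\mathrm ihW}\in L^2((0,1);\mathbb C)$. Let $\gamma_N$ be the operator norm of $\frac1N(\langle\xi_i,\xi_j\rangle)_{i,j\le N}$. For every $n\ge1$,
\[
\limsup_{N\to\infty}\frac1N\log\PP\bigl(\gamma_N\ge C_0n/h^2\bigr)\le-2n .
\]
\item For $h\ge h_0$, $\varphi\in\R$ and $y\in\{0,4\}$,
\[
\PP\Bigl(\Bigl|\,h\int_0^1\theta(u)\sin\bigl(\varphi+2\sqrt2\,\pi hW_u\bigr)\,du-y\Bigr|\le\frac1{10}\Bigr)\ge c_0 .
\]
\end{enumerate}
\end{lm}

\begin{proof}
(a) Put $\omega=2\pi h$. For a unit vector $f\in L^2$, let
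\[
F(u)=\int_u^1\overline{f(v)}\sqrt{\theta(v)}\,e^{-\omega^2(v-u)/2}\,dv .
\]
Then $|F(0)|\le C/\omega$ and $\|F\|_{L^2}\le C/\omega^2$. It\^o's formula gives
\[
\langle\xi,f\rangle=F(0)+\mathrm i\omega\int_0^1F(u)e^{\mathrm i\omega W_u}\,dW_u .
\]
The real and imaginary parts of the martingale term have quadratic variation at most $C/\omega^2$. Hence $\E[\exp(c_1h^2|\langle\xi,f\rangle|^2)]\le2$ for some $c_1>0$.

For a probability measure $\pi$ on $C([0,1];\R)$, define the operator $\Sigma(\pi)=\int\langle\,\cdot\,,\xi\rangle\,\xi\,d\pi$. By the entropy inequality,
\[
c_1h^2\|\Sigma(\pi)\|_{\mathrm{op}}\le R(\pi\|\mathrm{Law}(W))+\log2 .
\]
The integrand in $\Sigma$ is a bounded continuous function of the path, with values in the separable space of Hilbert--Schmidt operators. So $\Sigma$ is continuous from the weak topology to the operator norm. The number $\gamma_N$ is the norm of $\Sigma$ at the empirical measure of the $N$ Brownian paths. Sanov's upper bound now gives the claim with $C_0=3/c_1$.

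(b) Put $\omega=2\sqrt2\,\pi h$. By It\^o's formula,
\[
\int_0^1\theta\sin(\varphi+\omega W_u)\,du=\frac2\omega\int_0^1\theta\cos(\varphi+\omega W_u)\,dW_u+\frac2{\omega^2}\int_0^1\theta'\sin(\varphi+\omega W_u)\,du .
\]
The same identity, with $\theta^2$ in place of $\theta$ and the frequency doubled, shows that $\int_0^1\theta^2\cos^2(\varphi+\omega W_u)\,du\to\frac12\int_0^1\theta^2du$ in probability, uniformly in $\varphi$. By the martingale central limit theorem, $h$ times the left-hand side converges in law to a centred Gaussian of variance $\int_0^1\theta^2du/(4\pi^2)>0$. This holds along any sequence of phases $\varphi$ as $h\to\infty$, and the claim follows.
\end{proof}

\end{document}
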